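\documentclass[leqno]{amsart}
\usepackage{amssymb,amsmath,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\eps}{\varepsilon}
\newcommand{\eqdist}{\stackrel{d}{=}}
\newcommand{\Ub}{\overline{U}}

\begin{document}

\title[Smoothing transforms with arbitrary matrix weights]
{Power law tails of multivariate smoothing transforms with arbitrary matrix weights}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
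Let $C_1,\dots,C_N$ be random $d\times d$ matrices and $Q$ a random vector, where $N$ may be random and any dependence is allowed. We consider attracting solutions of
$$R\eqdist\sum_{i=1}^N C_iR_i+Q$$
that are not concentrated on an affine hyperplane, and denote by $\beta$ the critical moment exponent of the weights. Under moment conditions alone we show that $t^\beta\Prob(|R|>t)$ stays away from zero, and that it is bounded if and only if the transfer operator at $\beta$ is power bounded. In that case the rescaled law of $R$ is asymptotically almost periodic in $\log t$, and it converges if the weights are aperiodic. Power boundedness holds for all irreducible weights, with no density, proximality or invertibility assumption. Aperiodicity holds for all strongly irreducible invertible weights other than similarities. The results also cover the affine equation $N=1$.
\end{abstract}

\maketitle

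\section{Introduction}

Let $(Q,C_1,C_2,\dots)$ be a random element of $\R^d\times M(d\times d,\R)^{\N}$ with $C_i=0$ for $i>N$, where $N$ is a finite random integer. The fixed points of the associated smoothing transform are the laws of the random vectors $R$ with
\begin{equation}\label{SFPE}
R\eqdist\sum_{i=1}^N C_iR_i+Q .
\end{equation}
Here $R_1,R_2,\dots$ are independent copies of $R$, independent of $(Q,C_1,C_2,\dots)$. We do not distinguish between the homogeneous equation ($Q=0$) and the inhomogeneous one, and we allow $N=1$. This paper determines when $R$ has a power law tail.

\subsection{The one-dimensional case}
For $d=1$ the tail index is the larger root $\beta$ of $\E\sum_i|C_i|^\beta=1$. If the weights are nonarithmetic, then $t^\beta\Prob(|R|>t)$ converges. For $N=1$ this goes back to Kesten \cite{Kesten}, Grincevi\v{c}ius \cite{Gr} and Goldie \cite{Goldie}, and for general real weights on trees it is due to Jelenkovi\'c and Olvera-Cravioto \cite{JO}. Positivity of the limit is a separate question, treated in \cite{ADM,BDZ}. For arithmetic weights a periodic function of $\log t$ replaces the limit \cite{Gr}.

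\subsection{Matrix weights}
Buraczewski, Damek, Mentemeier and Mirek \cite{BDMM} take $N$ fixed and the $C_i$ invertible. They assume that every point of the sphere can be moved into every open set, and that some product of the weights has an absolutely continuous component. Their main theorem states that $t^\beta\Prob(xR>t)\to Ke(x)$, with $K>0$ if and only if $\E|R|^\beta=\infty$. They also treat similarities, and singular matrices with a minorization property.

Buraczewski and Mentemeier \cite{BM} proved that the limit is positive. Their weights are either bounded, with $N$ fixed, or i.i.d.\ given $N$. In addition they are nonnegative, or as in \cite{BDMM}, or invertible, strongly irreducible and proximal. Moments of order greater than $\beta$ are required, together with a condition on the smallest singular value.

For $N=1$, Guivarc'h and Le Page \cite{GL} established regular variation for invertible, strongly irreducible and proximal matrices. Kittle and Kogler \cite{KK} ask how far proximality can be weakened there. The recent renewal theorem of Barrientos and Malicet \cite{BaM} dispenses with irreducibility, but needs a simple top Lyapunov exponent. Similarities were studied in \cite{BDGHU}. For triangular matrices, logarithmic corrections may appear \cite{DZ,DM}, so a pure power law cannot hold in complete generality.

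We replace the geometric assumptions of these papers by a condition that is both necessary and sufficient for a tail of order $t^{-\beta}$. For bounded $N$, our moment conditions are those of Goldie's scalar theorem. The proof uses neither a spectral gap nor a Markov renewal theorem. It rests on a maximum principle, which makes the dilates of a potential a relatively compact family.

\section{Statement of results}

\subsection{Notation and assumptions}
We write $|\cdot|$ for the Euclidean norm, $\|\cdot\|$ for the operator norm and $S$ for the unit sphere. In products such as $xR$, the vector $x$ is a row. The letters $c$ and $K$ denote positive constants that may change from line to line, and $\asymp$ means that a ratio lies between two such constants.

Let $\mu=\E\sum_{i:\,C_i\ne0}\delta_{C_i}$ be the intensity measure of the weights. Let $\mu^n$ be the image of $\mu^{\otimes n}$ under matrix multiplication, with $\mu^0=\delta_{\Id}$. Put
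$$a_n(q)=\int\|g\|^q\,\mu^n(dg),\qquad m(q)=\lim_{n\to\infty}a_n(q)^{1/n},\qquad A(q)=\sum_{n\ge0}a_n(q),$$
with $m(q)=\infty$ if $a_1(q)=\infty$. For fixed $N$, this is the function $m$ of \cite{BDMM}. Throughout the paper we assume that, for some $\beta>0$,
\begin{align}
&m(\beta)=1\ \text{ and }\ m(s)<1\ \text{ for some } s\in(0,\beta),\tag{A1}\label{A1}\\
&\E\sum_i\|C_i\|^\beta\log^+\|C_i\|<\infty\ \text{ and }\ \E|Q|^\beta<\infty,\tag{A2}\label{A2}\\
&\E\Big(\sum_i\|C_i\|^\gamma\Big)^{\beta/\gamma}<\infty\ \text{ for some }\gamma\in(0,1]\text{ with }\gamma<\beta.\tag{A3}\label{A3}
\end{align}
Condition \eqref{A3} is the one used for $d=1$ in \cite{JO}. For bounded $N$ it follows from \eqref{A2}.

A solution of \eqref{SFPE} is called \emph{attracting} if $\E|R|^q<\infty$ for all $q<\beta$. No other solution can have a tail of order $t^{-\beta}$. The solutions considered in \cite{BDMM,BM} are of this kind, and we refer to \cite{BDMM} for their existence.

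The transfer operator $Pu(x)=\int u(gx)\,\mu(dg)$ acts on functions on $\R^d$ that vanish at $0$. We say that $\mu$ is
\begin{itemize}
\item \emph{power bounded} if $\sup_n a_n(\beta)<\infty$;
\item \emph{aperiodic} if there is no real $\xi\neq0$ for which some nonzero continuous function $H:\R^d\to\C$ satisfies
\end{itemize}
\begin{equation}\label{freq}
PH=H,\qquad H(tx)=t^{\beta+i\xi}H(x)\quad(t>0,\ x\in\R^d).
\end{equation}

Let $\Gamma$ be the closed semigroup generated by $\supp\mu$ and $\Id$. A \emph{subquotient} is a space $E=W_2/W_1$, where $W_1\subset W_2$ are $\Gamma$-invariant subspaces. We write $a_n^E$, $m^E$, $A^E$ for the above quantities computed from the action on $E$. Then $a_n^E\le a_n$. We call $E$ \emph{critical} if $m^E(\beta)=1$ and \emph{subcritical} if $m^E(\beta)<1$.

\subsection{Asymptotic behavior -- arbitrary matrices}

\begin{theorem}\label{main}
Assume \eqref{A1}--\eqref{A3}. Let $R$ be an attracting solution of \eqref{SFPE} that is not concentrated on an affine hyperplane.
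\begin{enumerate}[\rm(i)]
\item We have $\liminf_{t\to\infty}t^\beta\,\Prob(|R|>t)>0$.
\item We have $\E|R|^q\asymp A(q)$ as $q\uparrow\beta$, and
$$\Prob(|R|>t)=O\big(t^{-\beta}(\log t)^{1+(d-1)(\beta\vee1)}\big).$$
\item We have $\limsup_{t\to\infty}t^\beta\,\Prob(|R|>t)<\infty$ if and only if $\mu$ is power bounded.
\item Let $\mu$ be power bounded. There is a Radon measure $\Lambda$ on $\R^d\setminus\{0\}$, with $\Lambda\{|x|>t\}\asymp t^{-\beta}$ on $(0,\infty)$, such that for every bounded continuous $f$ vanishing near $0$ the function
$$\lambda_f(t)=t^\beta\int f(x/t)\,\Lambda(dx)$$
is almost periodic in $\log t$ and
$$\lim_{t\to\infty}\big(t^\beta\,\E f(R/t)-\lambda_f(t)\big)=0 .$$
If $\mu$ is also aperiodic, then every $\lambda_f$ is constant. Thus $R$ is multivariate regularly varying with index $\beta$, and in polar coordinates $\Lambda=\sigma(dw)\,\beta r^{-\beta-1}dr$ for a finite measure $\sigma\ne0$ on $S$.
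\end{enumerate}
\end{theorem}

\begin{remark}\label{rem:hull}
The assumption on hyperplanes loses nothing. Let $r_0+V_0$ be the affine hull of the support of an attracting solution. Then $V_0$ is $\Gamma$-invariant, and $R-r_0$ solves an equation of the same type in $V_0$. If $V_0$ is critical, the theorem applies in $V_0$. Otherwise $\E|R|^\beta<\infty$. This is verified in Section \ref{sec:proof}.
\end{remark}

\begin{proposition}\label{prop:pb}
The measure $\mu$ is power bounded in each of the following cases:
\begin{enumerate}[\rm(a)]
\item $\R^d$ is irreducible, or a direct sum of irreducible invariant subspaces;
\item exactly one factor of a composition series of $\R^d$ is critical;
\item the weights have nonnegative entries and $\Gamma$ contains a positive matrix.
\end{enumerate}
\end{proposition}

When $\mu$ is not power bounded, we do not obtain the exact asymptotics of the tail, and the power of the logarithm in (ii) is not claimed to be optimal.

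\subsection{Asymptotic behavior -- irreducible matrices}
Recall that $\Gamma$ is \emph{irreducible} if it leaves no proper nonzero subspace invariant. It is \emph{strongly irreducible} if it leaves no finite union of such subspaces invariant.

\begin{theorem}\label{irred}
Assume \eqref{A1}--\eqref{A3} and let $\Gamma$ be irreducible. Let $R$ be a nonconstant attracting solution of \eqref{SFPE}. Then $\mu$ is power bounded and all conclusions of Theorem \ref{main} hold. Moreover, for every $x\in S$ and as $t\to\infty$:
\begin{enumerate}[\rm(i)]
\item $\Prob(|xR|>t)\asymp t^{-\beta}$;
\item $\Prob(xR>t)\asymp t^{-\beta}$, provided that $\{0\}$ and $\R^d$ are the only $\Gamma$-invariant closed convex cones;
\item $t^\beta\,\Prob(xR>t)\to\int_S\big((xw)^+\big)^\beta\sigma(dw)$, provided that $\mu$ is aperiodic.
\end{enumerate}
\end{theorem}

Aperiodicity can be read off from $\Gamma$.

\begin{proposition}\label{prop:aper}
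Let $\Gamma$ be irreducible. Each of the following implies that $\mu$ is aperiodic.
\begin{enumerate}[\rm(a)]
\item For some $g\ne0$, the set $\{t>0:tg\in\Gamma\}$ contains an interval.
\item The numbers $\log|\lambda|$ generate a dense subgroup of $\R$, where $\lambda\ne0$ runs through the simple dominant eigenvalues of elements of $\Gamma$.
\item The nonzero $C_i$ are a.s.\ invertible, $\Gamma$ is strongly irreducible, and there is no scalar product for which all nonzero elements of $\Gamma$ are similarities.
\end{enumerate}
\end{proposition}

By (a), Theorem \ref{irred} contains the main theorem of \cite{BDMM} and shows that $K>0$ there for every nonconstant solution; see Section \ref{sec:appl}. By (c), with $N=1$, the regular variation theorem of \cite{GL} remains true without proximality, as long as the matrices are not similarities.

\subsection{The structure of the paper}
Section \ref{sec:wbp} compares $R$ with the largest weight in the tree. Section \ref{sec:transfer} characterizes power boundedness. Section \ref{sec:renewal} contains the renewal theorem and the upper bounds for $R$. The lower bounds are proved in Section \ref{sec:pos}, where the proofs of both theorems are completed. Section \ref{sec:appl} gives examples. A moment estimate and the proof of Proposition \ref{prop:aper} are deferred to Appendices \ref{app:moment} and \ref{app:aper}.

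\section{The weighted branching process}\label{sec:wbp}

Attach to the vertices $v\in\bigcup_{n\ge0}\N^n$ independent copies $(Q(v),C_1(v),C_2(v),\dots)$ of $(Q,C_1,C_2,\dots)$ and, independently of these, independent copies $R(v)$ of a solution $R$. Put $L(\emptyset)=\Id$ and $L(vi)=L(v)C_i(v)$. For $F\ge0$ with $F(0)=0$ we have
$$\E\sum_{|v|=n}F(L(v))=\int F\,d\mu^n .$$
Iterating \eqref{SFPE} gives
$$R\eqdist Y_n:=\sum_{|v|=n}L(v)R(v)+\sum_{|v|<n}L(v)Q(v).$$
Let $M=\sup_v\|L(v)\|$. Bounding a sum from below through such a maximum is an idea from \cite{Gr,Goldie}; see \cite{JOmax} for trees.

\begin{lemma}\label{lem:wbp}
Let $R$ be any solution of \eqref{SFPE}, and let $r_0+V_0$ be the affine hull of its support.
\begin{enumerate}[\rm(a)]
\item The space $V_0$ is $\Gamma$-invariant.
\item If $V_0=\R^d$, then $\Prob(|R|>ct)\ge c\,\Prob(M>t)$ for all $t>0$.
\end{enumerate}
\end{lemma}

\begin{proof}
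(a) The annihilator of $V_0$ consists of the rows $x$ for which $xR$ is constant. For such $x$, the sum $\sum_ixC_iR_i+xQ$ is constant. Given $(Q,C_1,C_2,\dots)$, its terms are independent, so each of them is constant. Hence $xC_i$ annihilates $V_0$ a.s.

(b) There is $c>0$ such that
\begin{equation}\label{anti}
\Prob(|yR+z|>c)\ge c\qquad\text{for all }y\in S,\ z\in\R .
\end{equation}
Otherwise $y_kR+z_k\to0$ in probability along a sequence with $y_k\to y\in S$. Then $y(R_1-R_2)=0$ a.s., which contradicts $V_0=\R^d$.

Fix $n$. For $|v|\le n$, let $B_v$ be the event that $v$ is the lexicographically first vertex of length at most $n$ with $\|L(v)\|>t$. Write $Y_n=L(v)Y^v+Z^v$, where $Y^v\eqdist R$ is built from the subtree rooted at $v$. The descendants of $v$ come after $v$ in the lexicographic order. Hence $B_v$, $L(v)$ and $Z^v$ depend only on variables attached outside this subtree, and they are independent of $Y^v$. Choose $x\in S$ with $|xL(v)|=\|L(v)\|$ and apply \eqref{anti} conditionally. This gives $\Prob(B_v,\,|Y_n|>ct)\ge c\,\Prob(B_v)$. The events $B_v$ are disjoint, so we may sum over $v$ and let $n\to\infty$.
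\end{proof}

\section{Transfer operators and their potential}\label{sec:transfer}

By H\"older's inequality, for $q=(1-\theta)\beta+\theta s$ with $0<\theta\le1$,
\begin{equation}\label{holder}
a_n(q)\le a_n(\beta)^{1-\theta}a_n(s)^\theta .
\end{equation}
Hence $m(q)<1$ and $A(q)<\infty$ for $q\in[s,\beta)$. Increasing $s$, we assume from now on that $s>\max\{\gamma,\beta/2\}$. Since $a_n(s)$ decays exponentially, \eqref{holder} also shows that, for $p\ge0$,
\begin{equation}\label{abel}
a_n(\beta)\le K(n+1)^p\quad\Longrightarrow\quad A(q)\le K(\beta-q)^{-1-p}\quad(s\le q<\beta).
\end{equation}

We use the notation
$$U=\sum_{n\ge0}\mu^n,\qquad \Ub(t)=U\{g:\|g\|>t\},\qquad G=\sum_{n\ge0}P^n .$$
Fix $\eps=\min\{\gamma,\beta-\gamma\}$. For $q\in[s,\beta]$ and a function $u$ with $u(0)=0$, put
$$[u]_q=\sup_{x\ne y}\frac{|u(x)-u(y)|}{|x-y|^\eps(|x|+|y|)^{q-\eps}} .$$
Then $|u(x)|\le[u]_q|x|^q$, and $[\,|\cdot|^q]_q$ is bounded uniformly in $q$. Directly from the definition,
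\begin{equation}\label{semi}
[P^nu]_q\le a_n(q)[u]_q,\qquad [Gu]_q\le A(q)[u]_q .
\end{equation}
The dilations $D_tu(x)=t^\beta u(x/t)$, $t>0$, commute with $P$ and preserve $[\,\cdot\,]_\beta$.

\subsection{Growth of the moments}
The argument for part (a) below is the quasi-multiplicativity of irreducible families of matrices, see Feng \cite{Feng}.

\begin{lemma}\label{lem:growth}
Let $E$ be a subquotient, and let $\kappa$ be the number of critical factors in a composition series of $E$.
\begin{enumerate}[\rm(a)]
\item If $E$ is irreducible and critical, then $1\le a_n^E(\beta)\le K$.
\item If $\kappa=0$, then $E$ is subcritical. If $\kappa\ge1$, then $a_n^E(\beta)\le K(n+1)^{(\kappa-1)(\beta\vee1)}$.
\item If $E$ is critical, then $A^E(q)\ge c/(\beta-q)$ for $s\le q<\beta$.
\end{enumerate}
\end{lemma}

\begin{proof}
All matrices act on $E$, and we write $a_n=a_n^E(\beta)$.

(a) The lower bound follows from $a_{n+l}\le a_na_l$. By irreducibility, for any nonzero endomorphisms $b,b'$ there are $j\ge0$ and $g\in\supp\mu^j$ with $bgb'\ne0$. By compactness there is $k$ such that
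\begin{equation}\label{quasi}
\sum_{j\le k}\int\|bgb'\|^\beta\mu^j(dg)\ge c\,\|b\|^\beta\|b'\|^\beta\qquad\text{for all }b,b'.
\end{equation}
Integrating gives $c\,a_na_l\le\sum_{j\le k}a_{n+l+j}\le Ka_{n+l}$. So $c'a_n$ is supermultiplicative for some $c'>0$, and therefore $c'a_n\le m^E(\beta)^n=1$.

(b) Let $W\subset E$ be an irreducible invariant subspace, and write the matrices in block triangular form. The off-diagonal block of $g_1\cdots g_n$ is a sum of $n$ terms. The $k$-th has norm at most $\|(g_1\cdots g_{k-1})|_W\|\,\|g_k\|\,\|(g_{k+1}\cdots g_n)|_{E/W}\|$. Hence the numbers $\alpha_n=a_n^{1/(\beta\vee1)}$ satisfy
$$\alpha_n^E\le\alpha_n^W+\alpha_n^{E/W}+\alpha_1^E\sum_{k=1}^n\alpha_{k-1}^W\alpha_{n-k}^{E/W}.$$
The sequence $\alpha_n^W$ decays exponentially if $W$ is subcritical, and is bounded by (a) otherwise. The claim follows by induction on the length of the series.

(c) By (b) we may pass to a critical irreducible factor. Then (a) and \eqref{A2} give
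$$\int\|g\|^\beta\log^+\|g\|\,\mu^n(dg)\le\sum_{k=1}^na_{k-1}a_{n-k}\int\|g\|^\beta\log^+\|g\|\,\mu(dg)\le Kn .$$
Jensen's inequality for the probability measure $a_n^{-1}\|g\|^\beta\mu^n(dg)$ yields $a^E_n(q)\ge e^{-K(\beta-q)n}$. It remains to sum over $n$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:pb}]
Cases (a) and (b) are contained in Lemma \ref{lem:growth}. In case (c), some $\supp\mu^j$ contains a positive matrix. Then \eqref{quasi} holds for all nonnegative $b,b'$, which is enough for the proof of Lemma \ref{lem:growth}(a).
\end{proof}

\subsection{Power boundedness}

\begin{proposition}\label{prop:equiv}
The following are equivalent:
\begin{enumerate}[\rm(a)]
\item $\mu$ is power bounded;
\item $\sup_{s\le q<\beta}(\beta-q)A(q)<\infty$;
\item $\Ub(t)\le Kt^{-\beta}$ for all $t>0$.
\end{enumerate}
If they hold, there is a nonzero function $h\ge0$ with $[h]_\beta<\infty$, $Ph=h$ and $h(tx)=|t|^\beta h(x)$, whose zero set is an invariant subspace.
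\end{proposition}

\begin{proof}
By \eqref{abel}, (a) implies (b). So does (c), because
$$A(q)\le A(s)+\Ub(1)+q\int_1^\infty t^{q-1}\Ub(t)\,dt .$$
Assume (b) from now on.

\textsc{Step 1}: \emph{construction of $h$.} The functions $h_q=(\beta-q)G|\cdot|^q$ satisfy $[h_q]_q\le K$ by \eqref{semi}. Along some sequence $q\uparrow\beta$ they converge locally uniformly to a function $h$, which is even and homogeneous of degree $\beta$, with $[h]_\beta<\infty$. Since $h_q-Ph_q=(\beta-q)|\cdot|^q$, dominated convergence gives $Ph=h$.

The functions $h_q^{1/(q\vee1)}$ are subadditive, and hence so is $h^{1/(\beta\vee1)}$. Therefore $W=\{h=0\}$ is a subspace and $h(x)\asymp\dist(x,W)^\beta$. The subspace $W$ is invariant because $Ph=h$. Evaluating $h_q$ on a basis of $W$ shows that $(\beta-q)A^W(q)\to0$ along our sequence. By Lemma \ref{lem:growth}(c), $W$ is subcritical. In particular $h\ne0$.

We can therefore choose $k\ge1$, and then $\delta>0$, such that
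$$\int\big(\|g|_W\|+\delta\|g\|\big)^\beta\mu^k(dg)\le\tfrac12 .$$
Let $\Omega=\{x:\dist(x,W)\le\delta|x|\}$. Then
\begin{equation}\label{split}
|gx|\le(\|g|_W\|+\delta\|g\|)\,|x|\quad(x\in\Omega),\qquad |x|^\beta\le Kh(x)\quad(x\notin\Omega).
\end{equation}

\textsc{Step 2}: \emph{proof of} (a). By \eqref{split}, $P^k|\cdot|^\beta\le\frac12|\cdot|^\beta+Kh$. Iteration gives $P^{kn}|\cdot|^\beta\le|\cdot|^\beta+2Kh$ for all $n$. This implies (a).

\textsc{Step 3}: \emph{proof of} (c). Since $W$ is invariant, $h(gx)\le K\|g\|^\beta h(x)$ for $g\in\Gamma$. So $\varphi=G(h^{s/\beta})$ satisfies $\varphi\le Kh^{s/\beta}$. Choose $r\ge1$ such that $\varphi\le h$ on $\{h\ge r\}$, and put $v=\min\{h,\varphi\}$. Then $Pv\le\min\{h,\varphi-h^{s/\beta}\}$, and hence $v-Pv\ge\one_{\{h\ge r\}}$. Summation gives $G\one_{\{h\ge r\}}\le v\le h$. By homogeneity,
\begin{equation}\label{weakh}
G\one_{\{h\ge t\}}\le Kh/t\qquad\text{for all }t>0 .
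\end{equation}

For a measure $\nu$ on $\R^d$, let $\|\nu\|_w=\sup_{t>0}t^\beta\nu\{|y|>t\}$. This quantity is monotone and subadditive in $\nu$. Fix $x\in S$ and put $\nu_n=\sum_{j\le n}\mu^j*\delta_x$, so that $\|\nu_n\|_w<\infty$. We have
$$\nu_n\le\nu_{k-1}+\mu^k*(\one_{\Omega^c}\nu_n)+\mu^k*(\one_\Omega\nu_n).$$
By \eqref{split} and \eqref{weakh}, $\|\one_{\Omega^c}\nu_n\|_w\le K$ uniformly in $n$. By \eqref{split} and the choice of $k$ and $\delta$, the last term has $\|\cdot\|_w$ at most $\frac12\|\nu_n\|_w$. Thus
$$\|\nu_n\|_w\le\|\nu_{k-1}\|_w+a_k(\beta)K+\tfrac12\|\nu_n\|_w ,$$
and $\|\nu_n\|_w$ is bounded in $n$. Letting $x$ run through a basis, we obtain (c).
\end{proof}

\section{Almost periodic renewal theory on trees}\label{sec:renewal}

Let $\mathcal F$ be the space of bounded Lipschitz functions on $\R^d$ that vanish near $0$. If $f\in\mathcal F$, then for some $r>0$
\begin{equation}\label{test}
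|f(x)-f(y)|\le K|x-y|^\eps\,\one_{\{|x|+|y|>r\}} .
\end{equation}
In particular $[f]_q<\infty$ for all $q\in[s,\beta]$.

\subsection{The renewal theorem}
In this subsection $\mu$ is power bounded. Let $B$ be the closed unit ball, and put
$$\|v\|_B=\sup_{0<|x|\le1}\frac{|v(x)|}{|x|^\beta},\qquad \|v\|_*=\sup_{x\ne0}\frac{|v(x)|}{|x|^\beta}.$$

\begin{lemma}[maximum principle]\label{lem:max}
There are numbers $\eta_L$, with $\eta_L\to0$ as $L\to\infty$, such that the following holds. If $[v]_\beta<\infty$ and $Pv=v$ on $B$, then for $L>1$ and $0<|x|\le1$,
$$|v(x)|\le\Ub(1/|x|)\sup_{1\le|y|\le L}|v(y)|+\eta_L[v]_\beta|x|^\beta .$$
\end{lemma}

\begin{proof}
Iterating $v=\one_{B^c}v+\one_BPv$, we get
$$v=\sum_{k<n}(\one_BP)^k(\one_{B^c}v)+(\one_BP)^nv .$$
Since $\one_BP|v|\le a_1(\beta)[v]_\beta|\cdot|^s$, the last term tends to $0$ pointwise. Put $\phi_L(y)=|y|^\beta\one_{\{|y|>L\}}$. Then for $x\in B$,
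$$|v(x)|\le G\one_{B^c}(x)\sup_{1\le|y|\le L}|v(y)|+[v]_\beta\,G(\one_BP\phi_L)(x),$$
and $G\one_{B^c}(x)\le\Ub(1/|x|)$. Moreover,
$$\one_B(y)P\phi_L(y)\le\int_{\|g\|>L}\|g\|^\beta\,|y|^\beta\one_{\{L/\|g\|<|y|\le1\}}\,\mu(dg).$$
By Proposition \ref{prop:equiv}(c), $G(|\cdot|^\beta\one_{\{r<|\cdot|\le er\}})(x)\le K|x|^\beta$ uniformly in $r>0$. The set $\{L/\|g\|<|y|\le1\}$ is covered by at most $1+\log\|g\|$ such shells. We may therefore take
$$\eta_L=K\int_{\|g\|>L}\|g\|^\beta(1+\log\|g\|)\,\mu(dg),$$
which tends to $0$ by \eqref{A2}.
\end{proof}

Apply the lemma to $v=h$ at a point $x_0/t$, where $x_0\in S$ and $h(x_0)>0$. For $L$ large this gives
\begin{equation}\label{Ulower}
\Ub(t)\ge c\,t^{-\beta}\qquad(t\ge1).
\end{equation}

Call a continuous function $H$ \emph{almost periodic} if $\{D_tH:t>0\}$ is relatively compact for $\|\cdot\|_*$. By Bochner's criterion, $D_tH(x)$ is then an almost periodic function of $\log t$ for every $x$. The following proof adapts Fr\'echet's description \cite{Fr} of functions on a half-line whose translates are relatively compact.

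\begin{theorem}\label{renewal}
Let $\mu$ be power bounded and $f\in\mathcal F$. Then $[Gf]_\beta<\infty$, and there is a unique almost periodic function $H_f$ such that
$$Gf(x)-H_f(x)=o(|x|^\beta)\qquad(x\to0).$$
It satisfies $[H_f]_\beta\le[Gf]_\beta$ and $PH_f=H_f$. If $\mu$ is aperiodic, then $D_tH_f=H_f$ for all $t>0$.
\end{theorem}

\begin{proof}
Put $u=Gf$. By \eqref{test} and Proposition \ref{prop:equiv}(c),
$$|u(x)-u(y)|\le K|x-y|^\eps\int_{\|g\|>r/(|x|+|y|)}\|g\|^\eps\,U(dg)\le K|x-y|^\eps(|x|+|y|)^{\beta-\eps}.$$
So $[u]_\beta<\infty$. After a dilation we may assume that $f=0$ on $B$.

Let $\mathcal C$ be the set of functions $v$ with $v(0)=0$, $[v]_\beta\le[u]_\beta$ and $Pv=v$ on $B$. It contains $D_tu$ for all $t\ge1$. By the Arzel\`a--Ascoli theorem and dominated convergence, $\mathcal C$ is compact for locally uniform convergence. Lemma \ref{lem:max}, applied to differences, shows that locally uniform convergence in $\mathcal C$ implies convergence in $\|\cdot\|_B$.

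Choose $t_k\ge1$ such that $D_{t_k}u$ converges in $\mathcal C$ and $s_k=t_{k+1}/t_k\to\infty$. Then $\|D_{t_k}(D_{s_k}u-u)\|_B\to0$. Along a subsequence of indices, $D_{s_k}u$ converges to some $H\in\mathcal C$. We have $PH=H$ everywhere, because $D_{s_k}u-PD_{s_k}u=D_{s_k}f$ vanishes on $s_kB$. For every $k$,
$$\limsup_{x\to0}\frac{|H(x)-u(x)|}{|x|^\beta}\le\|H-D_{s_k}u\|_B+\|D_{t_k}(D_{s_k}u-u)\|_B .$$
The right-hand side tends to $0$ along the subsequence. So $u-H=o(|x|^\beta)$.

It follows that $D_{s_k}H\to H$ pointwise along the subsequence. Hence any difference $v=D_tH-D_{t'}H$ is the pointwise limit of $D_{s_k}v$, and this gives $\|v\|_*=\|v\|_B$. All the functions $D_tH$, $t>0$, lie in $\mathcal C$. Thus $H$ is almost periodic. It is unique, since an almost periodic function on $\R$ that tends to $0$ at $+\infty$ vanishes identically.

Finally, consider the Fourier--Bohr coefficients
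$$H^\xi(x)=\lim_{T\to\infty}\frac1T\int_0^Te^{i\xi\tau}D_{e^\tau}H(x)\,d\tau .$$
They satisfy $[H^\xi]_\beta\le[H]_\beta$, so they are continuous. By dominated convergence and a change of variables they satisfy \eqref{freq}. If $\mu$ is aperiodic, they vanish for $\xi\ne0$. Then $D_tH(x)$ does not depend on $t$.
\end{proof}

\subsection{Implicit renewal theory}
Let $R$ be an attracting solution. Following \cite{Goldie,JO} and the treatment of similarities in \cite{BDMM}, we consider
$$\Delta u=u\Big(\sum_iC_iR_i+Q\Big)-\sum_iu(C_iR_i).$$

\begin{lemma}\label{lem:moment}
There is an integrable random variable $\Theta$ such that $|\Delta u|\le[u]_q\,\Theta$ for all $q\in[s,\beta]$ and all $u$ with $u(0)=0$.
\end{lemma}

The proof is in Appendix \ref{app:moment}. By dominated convergence,
\begin{equation}\label{cont}
\E\Delta v_k\to0\qquad\text{if }v_k\to0\text{ pointwise and }\sup_k[v_k]_\beta<\infty .
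\end{equation}
If $[u]_q<\infty$ for some $q\in[s,\beta)$, then $\E\Delta u=\E u(R)-\E Pu(R)$, and both terms are finite. Taking $u=Gf$ and using \eqref{semi}, we get
\begin{equation}\label{implicit}
\E f(R)=\E\Delta(Gf)\qquad\text{whenever }[f]_q<\infty\text{ for some }q\in[s,\beta).
\end{equation}
The choice $f=|\cdot|^q$ gives
\begin{equation}\label{momupper}
\E|R|^q\le KA(q)\qquad(s\le q<\beta).
\end{equation}

For bounded $f$ put $\rho_t(f)=t^\beta\E f(R/t)$.

\begin{proposition}\label{prop:limit}
Let $\mu$ be power bounded. Then $\Prob(|R|>t)\le Kt^{-\beta}$ for all $t>0$. For $f\in\mathcal F$, the function $\lambda_f(t)=\E\Delta(D_tH_f)$ is almost periodic in $\log t$, and $\rho_t(f)-\lambda_f(t)\to0$ as $t\to\infty$.
\end{proposition}

\begin{proof}
By \eqref{implicit}, $\rho_t(f)=\E\Delta(D_tGf)$. This is bounded by $[Gf]_\beta\E\Theta$ for all $t>0$, which gives the tail bound. Since $D_t(Gf-H_f)\to0$ pointwise, \eqref{cont} shows that $\rho_t(f)-\lambda_f(t)\to0$.

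Every sequence of positive numbers has a subsequence $(t_k)$ along which $D_{t_k}H_f$ converges in $\|\cdot\|_*$ to some $H'$. By \eqref{cont}, $\E\Delta D_{r_k}(D_{t_k}H_f-H')\to0$ for any choice of $r_k>0$. So the functions $r\mapsto\lambda_f(rt_k)$ converge uniformly on $(0,\infty)$. This is Bochner's criterion.
\end{proof}

\section{Positivity of the limit}\label{sec:pos}

\subsection{The largest weight}
The next proposition concerns the weights only. Its proof is a truncated second moment estimate.

\begin{proposition}\label{prop:M}
\begin{enumerate}[\rm(a)]
\item We have $\Prob(M>t)\ge c\,t^{-\beta}$ for $t\ge1$.
\item We have $\E M^q\ge cA(q)$ for $(s+\beta)/2\le q<\beta$.
\end{enumerate}
\end{proposition}

\begin{proof}
Fix $\theta\in(0,1)$. For a matrix $g$ put
$$Z(g)=\#\{v:\|gL(v)\|>1\},\qquad\psi(g)=1-\E e^{-\theta Z(g)} .$$
Then $\psi(g)\le\theta\,\E Z(g)\le\theta A(s)\|g\|^s$. By the branching property and $1-z\le e^{-z}$,
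$$\psi(g)\ge\E\big(1-e^{-X}\big),\qquad X=\theta\one_{\{\|g\|>1\}}+\sum_i\psi(gC_i).$$
Define $T$ by $T^s=A(s)\big(1+\sum_i\|C_i\|^s\big)$. Then $X\le\theta\|g\|^sT^s$, and $\E T^\beta<\infty$ by \eqref{A3} because $s>\gamma$. With $\omega(z)=\min\{z,z^2\}$ we have $1-e^{-z}\ge z-\omega(z)$ for $z\ge0$. Hence
$$\psi(g)\ge\theta\one_{\{\|g\|>1\}}-\E\,\omega(\theta\|g\|^sT^s)+\int\psi(gb)\,\mu(db).$$
Iterate this inequality, drop the nonnegative remainder and take $g=t^{-1}\Id$. All sums converge because $A(s)<\infty$. Since $\psi(t^{-1}\Id)\le\Prob(M>t)$, we obtain
\begin{equation}\label{second}
\Prob(M>t)\ge\theta\,\Ub(t)-\E\int\omega\big(\theta(\|b\|T/t)^s\big)\,U(db)\qquad(t>0).
\end{equation}
As $s<\beta<2s$, the integral $J(q)=q\int_0^\infty r^{-q-1}\omega(r^s)\,dr$ is bounded for $(s+\beta)/2\le q\le\beta$.

(a) Suppose first that $\mu$ is power bounded. By Proposition \ref{prop:equiv}(c), $\int\omega(\lambda^s\|b\|^s)\,U(db)\le KJ(\beta)\lambda^\beta$ for all $\lambda>0$. So \eqref{second} and \eqref{Ulower} give
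$$\Prob(M>t)\ge\big(c\,\theta-K\theta^{\beta/s}\big)t^{-\beta}\qquad(t\ge1),$$
and the constant is positive for small $\theta$. In general, Lemma \ref{lem:growth} provides a critical irreducible subquotient $E$. The weights induced on $E$ satisfy \eqref{A1}--\eqref{A3} and are power bounded. Their products have norms at most $\|L(v)\|$. So the general case follows from the first.

(b) Multiply \eqref{second} by $qt^{q-1}$ and integrate over $(0,\infty)$. This gives
$$\E M^q\ge\big(\theta-\theta^{q/s}J(q)\,\E T^q\big)A(q).$$
For small $\theta$ the factor in parentheses is at least $\theta/2$, uniformly in $q$.
\end{proof}

\subsection{Arbitrary matrices}\label{sec:proof}

\begin{proof}[Proof of Theorem \ref{main}]
Part (i) follows from Lemma \ref{lem:wbp}(b) and Proposition \ref{prop:M}(a).

Lemma \ref{lem:wbp}(b) and Proposition \ref{prop:M}(b) give $\E|R|^q\ge cA(q)$. The reverse bound is \eqref{momupper}. By Lemma \ref{lem:growth}(b) and \eqref{abel}, $A(q)\le K(\beta-q)^{-1-(d-1)(\beta\vee1)}$. Markov's inequality with $q=\beta-1/\log t$ completes (ii).

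If $\Prob(|R|>t)\le Kt^{-\beta}$, then $A(q)\le K\E|R|^q\le K/(\beta-q)$ for $q$ close to $\beta$. So $\mu$ is power bounded by Proposition \ref{prop:equiv}. The converse is contained in Proposition \ref{prop:limit}. This proves (iii).

For (iv), define
\begin{equation}\label{Lambda}
\Lambda(f)=\E\Big[H_f\Big(\sum_iC_iR_i+Q\Big)-\sum_iH_f(C_iR_i)\Big],\qquad f\in\mathcal F .
\end{equation}
By the uniqueness in Theorem \ref{renewal}, the map $f\mapsto H_f$ is linear and commutes with the $D_t$. Hence $\Lambda$ is linear and $\lambda_f(t)=\Lambda(D_tf)$. All values of a real almost periodic function lie between its lower and upper limits at $+\infty$. So for real $f$, Proposition \ref{prop:limit} gives
$$\liminf_{t\to\infty}\rho_t(f)\le\Lambda(f)\le\limsup_{t\to\infty}\rho_t(f).$$
Thus $\Lambda$ is positive, and $|\Lambda(f)|\le Kr^{-\beta}\sup|f|$ if $f$ vanishes on $rB$. It is therefore given by a Radon measure on $\R^d\setminus\{0\}$. By (i), this measure satisfies $\Lambda\{|x|>r\}\asymp r^{-\beta}$.

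Let now $f$ be bounded, continuous and zero near $0$. Approximate it, boundedly and locally uniformly, by functions in $\mathcal F$ that vanish on a fixed ball. By the tail bounds for $R$ and $\Lambda$, the resulting approximations of $\rho_t(f)$ and $\lambda_f(t)$ are uniform in $t$. So the assertions extend to $f$. If $\mu$ is aperiodic, then $\Lambda(D_tf)=\Lambda(f)$ by Theorem \ref{renewal}. This is the asserted homogeneity.
\end{proof}

\begin{proof}[Proof of Remark \ref{rem:hull}]
By Lemma \ref{lem:wbp}(a), $R-r_0$ solves \eqref{SFPE} in $V_0$, with weights $C_i|_{V_0}$ and with $Q$ replaced by $Q+\sum_iC_ir_0-r_0$. This vector has a finite moment of order $\beta$ by \eqref{A2} and \eqref{A3}. Suppose that $V_0$ is subcritical, so that $A^{V_0}(\beta)<\infty$. Lemma \ref{lem:moment} and \eqref{implicit} remain valid in $V_0$, since their proofs do not use $m(\beta)=1$. Apply them to $f_n=\min\{|\cdot|^\beta,n\}$. As $[f_n]_\beta\le K$, we get $\E f_n(R-r_0)\le KA^{V_0}(\beta)$ for all $n$.
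\end{proof}

\subsection{Irreducible matrices}

\begin{proof}[Proof of Theorem \ref{irred}]
By Lemma \ref{lem:wbp}(a), $R$ is not concentrated on an affine hyperplane. By Proposition \ref{prop:pb}, $\mu$ is power bounded. So Theorem \ref{main} applies and gives the upper bounds in (i) and (ii). It also gives (iii), because a homogeneous measure does not charge the hyperplane $\{y:xy=1\}$.

We turn to the lower bounds. By the tail bound for $R$, every sequence tending to infinity has a subsequence $(t_k)$ such that $\rho_{t_k}(f)\to\Lambda'(f)$ for all $f\in\mathcal F$, where $\Lambda'$ is a Radon measure on $\R^d\setminus\{0\}$. By Theorem \ref{main}(i), $\Lambda'$ has unbounded support. For $f\in\mathcal F$, \eqref{cont} gives
$$\rho_t(f)-\int\rho_t(f\circ g)\,\mu(dg)=\E\Delta(D_tf)\to0 .$$
Since $|\rho_t(f\circ g)|\le K\|g\|^\beta$, it follows that $\Lambda'(f)=\int\Lambda'(f\circ g)\,\mu(dg)$. Hence the set $\mathcal Z=\supp\Lambda'\cup\{0\}$ is $\Gamma$-invariant.

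The rows $x$ with $\sup_{y\in\mathcal Z}xy<\infty$ form a convex cone $\mathcal B$ with $\mathcal B\Gamma\subset\mathcal B$. It is not the whole space, because $\mathcal Z$ is unbounded. By irreducibility, the subspace $\mathcal B\cap-\mathcal B$ is $\{0\}$. Thus $\Lambda'\{y:|xy|>1\}>0$ for every $x\in S$. The dual cone of $\mathcal B$ is closed, convex, invariant and nonzero. Under the assumption of (ii) it equals $\R^d$. Then $\mathcal B=\{0\}$, and $\Lambda'\{y:xy>1\}>0$ for every $x\in S$. Both sets are open and the original sequence was arbitrary, so the lower bounds follow.
\end{proof}

\section{Applications}\label{sec:appl}

\subsection{Matrices with a density}
Consider the setting of the main theorem of \cite{BDMM}. The irreducibility condition used there says that every orbit of the action on rows is dense in $S$. By duality this rules out invariant closed convex cones other than $\{0\}$ and $\R^d$, and in particular proper invariant subspaces. The density condition implies that $\Gamma$ has an interior point, so Proposition \ref{prop:aper}(a) applies. By Theorem \ref{irred}, for every nonconstant attracting solution and every $x\in S$, the limit of $t^\beta\Prob(xR>t)$ exists and is positive. The weights may be unbounded and dependent, and no moment of order greater than $\beta$ is needed.

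\subsection{Complex matrices}
Let the weights lie in $GL(2,\C)$, acting on $\R^4$. Such a matrix never has a simple dominant eigenvalue on $\R^4$, so the weights are not proximal. If they take finitely many values, they have no density either. Suppose that they generate a subgroup that is Zariski dense in $GL(2,\C)$, viewed as a real group. Then Proposition \ref{prop:aper}(c) applies. Under \eqref{A1}--\eqref{A3}, every nonconstant attracting solution is therefore regularly varying with index $\beta$.

\subsection{A Maxwell-type gas}
The model of Bassetti and Matthes \cite{BaMa} has $Q=0$, $C_1=\zeta Y^\top Y$ and $C_2=\Id-C_1$. Here $\zeta>0$ is random and $Y$ is an independent unit row vector. In \cite{BDMM} the tail is found for uniformly distributed $Y$ and nonarithmetic $\log\zeta$. Keep the latter condition, but assume only that the support of $Y$ spans $\R^d$ and cannot be split into two nonempty orthogonal parts. It may be finite.

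A subspace invariant under $y^\top y$ either contains $y^\top$ or is orthogonal to it. Hence $\Gamma$ is irreducible. Since $\zeta$ is the dominant eigenvalue of $C_1$, Proposition \ref{prop:aper}(b) applies. Under \eqref{A1} and \eqref{A2}, every nonconstant attracting solution is again regularly varying with index $\beta$.

\subsection{Triangular matrices}
Let $N=1$ and $C_1=\zeta\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$, where $\zeta>0$ is nonconstant, $\E\zeta^\beta=1$ and \eqref{A2} holds. Then $a_n(q)\asymp(n+1)^q(\E\zeta^q)^n$, so $\mu$ is not power bounded. If $R$ is not concentrated on a line, Theorem \ref{main}(ii) gives $\E|R|^q\asymp(\beta-q)^{-1-\beta}$. This corresponds to a logarithmic correction of the kind found in \cite{DZ}.

\appendix

\section{Proof of Lemma \ref{lem:moment}}\label{app:moment}

Estimates of this type for power functions appear in \cite{JO,BDMM}. Put
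$$x_0=Q,\qquad x_i=C_iR_i\ \ (i\ge1),\qquad y_i=|x_i|^\gamma,\qquad T=\sum_{i\ge0}y_i .$$
Let $j$ be an index at which $y_j$ is maximal, and let $T'=T-y_j$. Since $\gamma\le1$ and $\gamma\le q$,
$$\Big|\sum_ix_i\Big|\le T^{1/\gamma},\qquad\Big|\sum_{i\ne j}x_i\Big|\le T'^{\,1/\gamma},\qquad\sum_{i\ne j}|x_i|^q\le T'^{\,q/\gamma}.$$
We have $\Delta u=\big(u(\sum_ix_i)-u(x_j)\big)-\sum_{i\ne j}u(x_i)+u(x_0)$, where all sums include the index $0$. With $p=\beta/\gamma>1$ and $\delta=\eps/\gamma\le p-1$, this gives
\begin{align*}
|\Delta u|&\le K[u]_q\big(|Q|^q+T'^{\,\delta}T^{q/\gamma-\delta}\big)\\
&\le K[u]_q\big(1+|Q|^\beta+T'^{\,\delta}T^{p-\delta}\big).
\end{align*}
It remains to show that $T'^{\,\delta}T^{p-\delta}$ is integrable. Put $T_i=T-y_i$, so that $T'\le T_i$ for every $i$. Then
$$T'^{\,\delta}T^{p-\delta}\le\sum_iy_iT_i^\delta(y_i+T_i)^{p-1-\delta}\le2^p\sum_i\big(y_i^{p-\delta}T_i^\delta+y_iT_i^{p-1}\big).$$

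Condition on $(Q,C_1,C_2,\dots)$ and denote the conditional expectation by $\E'$. Then $y_i$ and $T_i$ are independent. Put $c_0=|Q|^\gamma$, $c_i=\|C_i\|^\gamma$ and $\bar c=\sum_{i\ge0}c_i$. Since $R$ is attracting, the inequalities of Minkowski and Jensen give $\E'y_i^\theta\le Kc_i^\theta$ and $\E'T_i^\theta\le K\bar c^{\,\theta}$ for each fixed $\theta\in(0,p)$. The four exponents above lie in $(0,p)$, and $p-\delta\ge1$. Hence
$$\E'\big[T'^{\,\delta}T^{p-\delta}\big]\le K\sum_i\big(c_i^{p-\delta}\bar c^{\,\delta}+c_i\bar c^{\,p-1}\big)\le K\bar c^{\,p}.$$
The right-hand side is integrable by \eqref{A2} and \eqref{A3}. \qed

\section{Proof of Proposition \ref{prop:aper}}\label{app:aper}

Suppose that $H\ne0$ satisfies \eqref{freq} with $\xi\ne0$. We derive a contradiction in each of the three cases.

\subsection{A character}
The first step is the usual equality case of the triangle inequality, as in \cite{GL}. By irreducibility, the function $h$ of Proposition \ref{prop:equiv} is positive outside $0$. Put $\phi=H/h$, and normalize $H$ so that $\max|\phi|=1$. Let $\mathcal Y=\{x\ne0:|\phi(x)|=1\}$.

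For $x\in\mathcal Y$, the function $g\mapsto h(gx)-\Re\big(\overline{\phi(x)}H(gx)\big)$ is continuous and nonnegative, and its $\mu$-integral is zero. So $H(gx)=\phi(x)h(gx)$ for $g\in\supp\mu$. By induction and continuity,
$$gx\in\mathcal Y\quad\text{and}\quad\phi(gx)=\phi(x)\qquad(x\in\mathcal Y,\ g\in\Gamma,\ gx\ne0).$$
In particular $\mathcal Y$ spans $\R^d$.

Let $\Sigma$ be the closure of $\{tg:t>0,\ g\in\Gamma\}$, and let $b=\lim t_ng_n\in\Sigma\setminus\{0\}$. For $x\in\mathcal Y$ with $bx\ne0$ we have $\phi(bx)=\lim t_n^{i\xi}\phi(x)$. Hence there is a number $\chi(b)$ of modulus one such that $\phi(bx)=\chi(b)\phi(x)$ for all such $x$. This formula shows that $\chi$ is continuous on $\Sigma\setminus\{0\}$, and that
$$\chi(tb)=t^{i\xi}\chi(b),\qquad\chi(bb')=\chi(b)\chi(b')\ \text{ if }bb'\ne0,\qquad\chi=1\ \text{ on }\Gamma\setminus\{0\}.$$

In case (a), $t^{i\xi}$ is constant on an interval, which is impossible. In case (b), let $\lambda$ be a simple dominant eigenvalue of $g\in\Gamma$. Then $b=\lim\lambda^{-2n}g^{2n}$ is a nonzero element of $\Sigma$ with $g^2b=\lambda^2b$. So $|\lambda|^{2i\xi}=1$. All the numbers $\log|\lambda|$ then lie in a discrete group, contrary to the assumption.

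\subsection{Strongly irreducible matrices}
Assume (c). The idea of differentiating along the limit set comes from Benoist \cite{Be}; see also Guivarc'h and Raugi \cite{GR}. We give a direct argument, which uses two classical facts.
\begin{itemize}
\item The Zariski closure in $GL(d,\R)$ of a subsemigroup is a group (see \cite{BQ}).
\item An algebraic subgroup of $GL(d,\R)$ that acts completely reducibly is stable under transposition with respect to a suitable scalar product (Mostow \cite{Mo}).
\end{itemize}

\textsc{Step 1}: \emph{elements of minimal rank.} Let $r$ be the least rank of a nonzero element of $\Sigma$. Let $\mathcal L$ be the set of images of the elements of rank $r$. It is compact in the Grassmannian.

Let $E\in\mathcal L$ be the image of $b\in\Sigma$. By irreducibility, $bg|_E\ne0$ for some $g\in\Gamma$. Then $bg$ and $(bg)^2$ have rank $r$, so $\R^d=E\oplus F$ with $F=\ker bg$. Write $\iota:E\to\R^d$ for the inclusion and $\pi:\R^d\to E$ for the projection along $F$. Put
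$$\mathcal K=\{k\in\operatorname{End}(E)\setminus\{0\}:\iota k\pi\in\Sigma\}.$$
This is a nonempty semigroup. Its elements are invertible by the minimality of $r$, and it is compact modulo positive scalars. A compact subsemigroup of a topological group is a group. So $\mathcal K$ is a closed subgroup of $GL(E)$, and it consists of similarities for some scalar product on $E$. In particular $\iota\pi\in\Sigma$, and
\begin{equation}\label{simil}
\pi a\iota\in\mathcal K\cup\{0\}\qquad(a\in\Sigma).
\end{equation}

By (c) we must have $r<d$. By strong irreducibility, $\mathcal L$ is then infinite. We choose $E$ to be a limit of spaces $E_n\in\mathcal L\setminus\{E\}$.

We regard $\chi$ as a continuous character of $\mathcal K$. Let $\mathfrak l\subset\operatorname{End}(E)$ be the Lie algebra of its kernel. Since $\xi\ne0$, we have $\Id_E\notin\mathfrak l$.

\textsc{Step 2}: \emph{a tangent direction.} By irreducibility, there are nonzero $y_n:E\to E_n$ with $y_n\pi\in\Sigma$. They have rank $r$. For large $n$ we have $E_n\cap F=\{0\}$, so $\pi y_n\in\mathcal K$. Replacing $y_n$ by $y_n(\pi y_n)^{-1}$, we may assume that $\pi y_n=\Id_E$. Then $\chi(y_n\pi)=1$, and
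$$y_n=\iota+\eps_nz_n,\qquad z_n:E\to F,\quad\|z_n\|=1,\quad0<\eps_n\to0 .$$
Along a subsequence, $z_n\to z\ne0$.

Let $a\in\Sigma$ with $\pi a\iota\ne0$. For large $n$, both $\pi ay_n$ and $\pi a\iota$ lie in $\mathcal K$, and $\chi$ takes the same value on them. Thus $\Id_E+\eps_n(\pi a\iota)^{-1}\pi az_n$ belongs to the kernel of $\chi$. Therefore
\begin{equation}\label{tangent}
(\pi a\iota)^{-1}\pi az\in\mathfrak l .
\end{equation}

\textsc{Step 3}: \emph{transposition.} Let $\mathbf G$ be the Zariski closure in $GL(d,\R)$ of the invertible elements of $\Sigma$. Let $\overline{\mathbf G}$ be its closure in $M(d\times d,\R)$ for the usual topology. The invertible elements are dense in $\Sigma$. So $\overline{\mathbf G}$ is a semigroup containing $\Sigma$, and every polynomial identity valid on $\Sigma$ is valid on $\overline{\mathbf G}$. By Mostow's theorem we may choose the scalar product of $\R^d$ so that $\overline{\mathbf G}$ is stable under transposition. All transposes below refer to this scalar product and its restriction to $E$.

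Being zero or a similarity, in the sense of Step 1, is a polynomial condition. So by \eqref{simil}, $\pi a\iota$ satisfies it for all $a\in\overline{\mathbf G}$. A similarity whose eigenvalues are all positive is a scalar. Taking $a=(\iota\pi)^\top$, we get $\pi\pi^\top=c\,\Id_E$ with $c>0$. Taking $a=(\iota k\pi)^\top(\iota k\pi)$ with $k\in\mathcal K$, we then see that $k^\top k$ is a scalar. Consequently $X+X^\top$ is a scalar for every $X\in\mathfrak l$. Moreover, \eqref{tangent} can be rewritten as
$$(\pi a\iota)^\top\pi az\in\mathfrak l .$$
This condition is polynomial in $a$ and holds on all of $\Sigma$. Hence it holds on $\overline{\mathbf G}$.

Take $a=(y\pi)^\top$, with $y=\iota$ or $y=y_n$. Then $\pi a=c\,y^\top$, and we obtain $\iota^\top yy^\top z\in\mathfrak l$. For $y=\iota$ this says that $X:=\iota^\top z\in\mathfrak l$. Subtract this from the relation for $y_n$, divide by $\eps_n$ and let $n\to\infty$. The result is
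$$X^2+z^\top z\in\mathfrak l .$$
Put $z'=z-\iota X$. It is nonzero, because $z\ne0$ takes its values in $F$. Since $\iota^\top z'=0$, we have
$$X^2+z^\top z=(X+X^\top)X+z'^\top z' .$$
The first term on the right is a multiple of $X$. So the nonzero symmetric matrix $z'^\top z'$ lies in $\mathfrak l$. But the symmetric elements of $\mathfrak l$ are scalars. Hence $\Id_E\in\mathfrak l$, a contradiction. \qed

\end{document}
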